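\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{{\mathbb S^2}}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\fm}{\mathfrak m}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\om}{\omega}
\newcommand{\vep}{\varepsilon}
\newcommand{\ls}{\lesssim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\begin{document}
\title[Runaway for every electric field]{Runaway avalanches for every electric field: large weakly inhomogeneous data and sharp asymptotics}
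\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Landau--Coulomb equation for electrons driven by a constant field $E$ and scattered by infinitely heavy ions. He, H\"ofer, Ji and Winter proved that the electrons run away if $E$ is large and the initial datum is close to a Maxwellian. We remove both hypotheses. Runaway occurs for every $E\ne0$, for every spatially homogeneous datum with enough polynomial decay, however large, and for all its small inhomogeneous perturbations. We also determine the asymptotics: the mean velocity is $Et+V_\infty+O(1/t)$, the temperature is $\frac4{3|E|}\log t+T_\infty+O(1/t)$, and the distance of the rescaled distribution to the Maxwellian is asymptotic to an explicit multiple of $\sqrt{\log t}/t$. The main new tools are a modified Fisher information, which gives global regularity for large homogeneous data, and an explicit escape function, which shows that the ions trap almost no electrons.
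\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In a fully ionized plasma, the friction that the ions exert on a fast electron decreases with its speed. An applied field can therefore accelerate electrons without bound. This effect, analysed by Dreicer \cite{Dre}, is called runaway. If the ions are infinitely heavy, the electron density $F(t,x,v)\ge0$ on $\T^3\times\R^3$, $\T^3=\R^3/\mathbb Z^3$, solves
\begin{equation}\label{main}
\pa_tF+v\cdot\na_xF+E\cdot\na_vF=Q(F,F)+\cS F,\qquad \cS F=\dv_v\big(a(v)\na_vF\big).
\end{equation}
Here $E\in\R^3$ is constant, $a(z)=|z|^{-1}\Pi(z)$, $\Pi(z)$ is the orthogonal projection onto $z^\perp$, and
\[
Q(g,f)=\dv_v\int_{\R^3}a(v-v_*)\big(g(v_*)\na f(v)-f(v)\na g(v_*)\big)dv_*
\]
is the Landau--Coulomb operator.

\subsection{Runaway problem}
For a solution of total mass one, the mean velocity, the temperature and the profile are
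\[
V=\iint vF,\qquad T=\frac13\iint|v-V|^2F,\qquad
G(t,x,v)=T^{3/2}F\Big(t,\,x+\int_0^tV,\,V+\sqrt T\,v\Big).
\]
Following \cite{HHJW}, we ask whether $|V|/\sqrt T\to\infty$, how fast $V$ and $T$ grow, and whether $G$ tends to $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$.

By scaling, the strength of the field relative to the collisions is $|E|T$. If this number is initially small, one expects the plasma to heat up and then cross the range $|E|T\simeq1$, where the equation has no small parameter. A weak field thus leads to a large-data problem even when the initial datum is a Maxwellian.

\subsection{Brief review of previous results}
We use the norms of \cite{HHJW},
\[
\|f\|_{X_k}^2=\sum_{|\alpha|=0,2}\iint\lr v^{2(k-4|\alpha|)}|\pa_x^\alpha f|^2\,dv\,dx,\qquad \lr v=(1+|v|^2)^{1/2}.
\]

\noindent$\bullet$ The closest work is that of He, H\"ofer, Ji and Winter \cite{HHJW}. For some $l\ge17$ and any $k>l+3$, they assume that $|E|$ is large and that $\|G(0)-\mu\|_{X_k}$ is small. They prove global existence, $V=Et+O(1)$, $T\simeq\log t$, and
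\begin{equation}\label{old}
\|G(t)-\mu\|_{X_l}^2\ls t^{-\theta-\theta^2},\qquad \theta=\frac{k-l}{k-l+3/2}<1 .
\end{equation}
Unbounded heating in a linear Lorentz gas was studied much earlier in \cite{PW}.

\noindent$\bullet$ For the homogeneous Landau--Coulomb equation, Guillen and Silvestre \cite{GS} obtained global regularity from the monotonicity of the Fisher information; see \cite{Ji,DGGL,GGL,Xu} for refinements. Junn\'e, Winter and Yolda\c s \cite{JWY} showed that the term $\cS F$ destroys this monotonicity. For $E=0$ they restored it by adding a spherical Fisher information and the entropy. In the Coulomb case their theorem requires a coupling constant in front of $\cS$ that is sufficiently large in terms of the datum.

\noindent$\bullet$ Near a Maxwellian, the inhomogeneous Landau equation is well understood \cite{Guo,CM1}, while global regularity for general data is open. Weakly inhomogeneous solutions of the Boltzmann equation were constructed in \cite{AEP,GL} by following a homogeneous solution until it reaches the perturbative regime. We use the same overall scheme.

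\subsection{Main results}
Let $Lf=Q(\mu,f)+Q(f,\mu)$. For $\xi\in\R^3$, let $\Psi_\xi$ be the Burnett function (see Lemma~\ref{burnett}) given by
\begin{equation}\label{Psi}
L\Psi_\xi=\big((\xi\cdot v)^2-\tfrac13|\xi|^2|v|^2\big)\mu,\qquad \int(1,v,|v|^2)\Psi_\xi\,dv=0 .
\end{equation}
Solutions of order $k$ are the energy solutions in $C_tX_k$ defined in Section~\ref{notation}, and $\|f\|_{L^p_l}=\|\lr v^lf\|_{L^p}$.

\begin{thm}\label{thmA}
There is an absolute constant $K$ with the following property. Let $E\ne0$ and $k>17$, and let $\bar F_0(v)\in L^2_K$ be any probability density. There is $\vep=\vep(k,E,\bar F_0)>0$ such that, for every probability density $F_0\in X_k$ with $\|F_0-\bar F_0\|_{X_{17}}\le\vep$, equation \eqref{main} has a unique global solution of order $k$. For some $V_\infty\in\R^3$ and $T_\infty\in\R$, as $t\to\infty$,
\begin{equation}\label{VT}
V(t)=Et+V_\infty+\frac{2E}{|E|^3t}+O(t^{-2}),\qquad T(t)=\frac4{3|E|}\log t+T_\infty+O(t^{-1}).
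\end{equation}
For $17\le l<k$ and $\vartheta<\min\{\frac32,\frac{k-l}3\}$,
\begin{equation}\label{profile}
\Big\|G(t)-\mu-\frac{\sqrt{T(t)}}{|E|t}\,\Psi_{E/|E|}\Big\|_{X_l}=O(t^{-\vartheta}).
\end{equation}
In particular, if $k>l+3$, then
\begin{equation}\label{sharp}
\lim_{t\to\infty}\frac{t^2}{\log t}\,\|G(t)-\mu\|_{X_l}^2=\frac4{3|E|^3}\|\Psi_{E/|E|}\|_{L^2_l}^2>0 .
\end{equation}
\end{thm}

Thus \eqref{sharp} replaces \eqref{old} by the exact rate, with the same gap $k>l+3$ between the weights. The proof needs the following result.

\begin{thm}\label{thmB}
Let $E\in\R^3$ and $k\ge22$. For every probability density $\bar F_0(v)\in L^2_k$, equation \eqref{main} has a unique global solution of order $k$. It is independent of $x$, and its Fisher information is locally bounded on $(0,\infty)$.
\end{thm}

\begin{rmk}
The proof of Theorem~\ref{thmB} is unchanged if $\cS$ is multiplied by any positive constant. For data in $L^2_{22}$, global existence therefore holds without the Coulomb condition of \cite[Theorem 1.3]{JWY}.
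\end{rmk}

\begin{rmk}
Our $\vep$ depends on $E$, whereas the threshold in \cite{HHJW} is uniform for strong fields. The solutions of \cite{HHJW} satisfy \eqref{entry} below at large times, so \eqref{VT}--\eqref{sharp} hold for all of them as well. We do not treat data far from every homogeneous state. That would require large-data regularity in the inhomogeneous case, which is open already without field and ions. Remark~\ref{cond} gives a conditional runaway statement for such data.
\end{rmk}

\subsection{Strategy of the paper}
\leavevmode

\noindent\underline{\it Step 1. Global regularity.}
The failure of Fisher monotonicity comes from the singularity of $\cS$ at $v=0$. We add to the Fisher information the entropy of $F$ relative to its spherical averages, with weight $|v|^{-2}$. The dissipation of this term under $\cS$ absorbs the bad term. Its variation under $Q$ is controlled by the Fisher dissipation of $Q$, up to a remainder that is linear in the Fisher information with a time-integrable coefficient.

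\smallskip\noindent\underline{\it Step 2. Escape from the ions.}
Only $O(\log t)$ entropy can be dissipated by time $t$. This forces most of the mass to run away, but the remainder could still be trapped near $v=0$. For $E=e_1$ one has the exact identity $(\pa_{v_1}+\cS)(v_1-2/|v|)=1$ away from the origin. A regularization of this function shows that the trapped mass decays faster than any prescribed power of $t$, given enough moments. Near $v=0$, the decay is driven by collisions with the electrons that have already left.

\smallskip\noindent\underline{\it Step 3. Thermalization.}
The moments in the accelerated frame then grow more slowly than any prescribed positive power of $t$. At times when the entropy dissipation is small, $G$ is close to $\mu$.

\smallskip\noindent\underline{\it Step 4. The runaway regime.}
We subtract from $G-\mu$ its leading term and estimate the rest with a weight that is Gaussian on a large ball and polynomial outside. This single energy takes the place of the coupled system of \cite{HHJW}. It needs a large drift $|V|$, but no condition on $|E|$.

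\subsection{Organization of the paper}
Section~\ref{reform} reduces Theorem~\ref{thmA} to two statements. Sections~\ref{notation}--\ref{local} contain the notation, the operator estimates and the local theory. Step 1 is carried out in Section~\ref{global}, Steps 2 and 3 in Section~\ref{growth}, and Step 4 in Section~\ref{late}. Section~\ref{final} concludes.

\section{Reformulation around the standard Maxwellian}\label{reform}

We use the change of variables of \cite[Section 2]{HHJW}. Put $\om=V/\sqrt T$ and $\cS_\om f=\dv_v(a(v+\om)\na_vf)$, and define a new time by $ds=T^{-3/2}dt$. The operator $Q$ commutes with translations and dilations of $v$, so \eqref{main} becomes
\begin{equation}\label{eqG}
\pa_sG+T^2v\cdot\na_xG=Q(G,G)+\cS_\om G+\gamma\dv_v(vG)-2J\cdot\na_vG,
\end{equation}
where $\iint(1,v,|v|^2)G=(1,0,3)$ and
\begin{equation}\label{ode}
\begin{gathered}
J=\iint\frac{v+\om}{|v+\om|^3}G,\qquad\gamma=\frac23\,\om\cdot J,\\
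\frac{dV}{dt}=E-\frac{2J}T,\qquad\frac{dT}{ds}=2\gamma T,\qquad\frac{d\om}{ds}=TE-2J-\gamma\om .
\end{gathered}
\end{equation}
The first statement identifies an open set of states from which the asymptotics follow. The second implies that every homogeneous solution with datum in $L^2_K$ enters this set.

\begin{thm}\label{thmlate}
Let $E\ne0$, $k>17$ and $\theta>0$. There is $\vep_*>0$ such that, if $F(t_1)\in X_k$ is a probability density and at time $t_1$
\begin{equation}\label{entry}
\|G-\mu\|_{X_{17}}<\vep_*,\qquad|V|>1/\vep_*,\qquad E\cdot V>0,\qquad\theta<T<|V|^{1/2},
\end{equation}
then \eqref{main} has a unique solution of order $k$ on $[t_1,\infty)$, and it satisfies \eqref{VT}--\eqref{sharp}.
\end{thm}

\begin{thm}\label{thmentry}
There is an absolute constant $K\ge22$ such that, if $E\neq0$ and $\bar F_0\in L^2_K$, the solution of Theorem~\ref{thmB} satisfies
\[
\inf_tT>0,\qquad T=O(t^{1/4}),\qquad V=Et+o(t),\qquad\liminf_{t\to\infty}\|G(t)-\mu\|_{L^2_{17}}=0 .
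\]
\end{thm}

\section{Notation and function spaces}\label{notation}

\subsection{Notation}
We write $\na=\na_v$, $\dv=\dv_v$, $\pa^\alpha=\pa_x^\alpha$, $r=|v|$, $z=v-v_*$, $f_*=f(v_*)$ and $B_R=\{r<R\}$. The bracket $(\cdot,\cdot)$ is the $L^2$ product in $v$ or in $(x,v)$. With $b(z)=\dv a(z)=-2z/|z|^3$, we have $\dv b=-8\pi\delta_0$ and
\[
Q(g,f)=\dv\big((a*g)\na f-(b*g)f\big)=(a*g):\na^2f+8\pi gf .
\]
Let $P$ be the orthogonal projection of $L^2(\mu^{-1})$ onto the span of $\mu,v\mu,|v|^2\mu$. It extends to polynomially weighted spaces. We write $f^\perp=f-Pf$, and $|Pf|$ for a fixed norm on the range of $P$.

\subsection{Function spaces}
The space $H^j_l$ consists of the functions whose $v$-derivatives up to order $j$ lie in $L^2_l$. The dissipation norms are
\begin{gather*}
|\xi|_\sigma^2=\lr v^{-3}\big(|\xi|^2+|v\times\xi|^2\big),\qquad
\|f\|_{\sigma,l}^2=\int\lr v^{2l}\big(|\na f|_\sigma^2+\lr v^{-3}f^2\big)dv,\\
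\|f\|_\sigma=\|f\|_{\sigma,0},\qquad\|f\|_{Y_k}^2=\sum_{|\alpha|=0,2}\int_{\T^3}\|\pa^\alpha f\|_{\sigma,k-4|\alpha|}^2dx .
\end{gather*}
A \emph{weight of order $l$} is a radial, locally Lipschitz function $m\simeq\lr v^l$ such that $\ell=\na\log m$ satisfies $|\ell|\ls\lr v^{-1}$. For such a weight, $\|mf\|_\sigma\simeq\|f\|_{\sigma,l}$.

A \emph{solution of order $k\ge17$} is a distributional solution $F\ge0$ such that, on each compact time interval,
\[
F\in C_tX_k\cap L^2_tY_k,\qquad\lr v^{k-4|\alpha|}a(v)^{1/2}\na\pa^\alpha F\in L^2_{t,x,v}\quad(|\alpha|=0,2).
\]
Radial cutoffs commute with angular derivatives, and points have zero $H^1(\R^3)$ capacity. Hence smooth functions are dense in this class, and the energy identities below follow by the usual approximation.

\section{Landau operator and auxiliary tools}\label{tools}

The estimates of the first lemma are of a standard kind; compare \cite{CM1,HHJW}.

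\begin{lem}\label{basic}
Let $m$ be a weight of order $l\ge0$, and put $\phi=mf$, $A=a*g$, $B=b*g$. Then
\begin{align}
(Q(g,f),m^2f)&=-\int A\na\phi\cdot\na\phi+\int(A\ell\cdot\ell+B\cdot\ell+4\pi g)\phi^2,\label{id}\\
|(Q(g,f),m^2f)|&\ls\|g\|_{L^2_5}\|f\|_{\sigma,l}^2,\label{diag}\\
|(Q(g,f'),m^2f)|&\ls\|g\|_{L^2_5}\big(\|f'\|_{\sigma,l}+\|f'\|_{L^2_{l-1/2}}\big)\|f\|_{\sigma,l}.\label{tri}
\end{align}
If $g\ge0$, $\int g\ge\frac12$ and $\|g\|_{L^2_5}\le\Lambda$, then, with constants depending on $\Lambda$ and $m$,
\begin{equation}\label{coer}
A\xi\cdot\xi\ge c|\xi|_\sigma^2,\qquad(Q(g,f),m^2f)\le-c\|f\|_{\sigma,l}^2+C\|f\|_{L^2_l}^2 .
\end{equation}
For functions of $(x,v)$, $|\alpha|=2$, $l\ge17$, and a weight $m$ of order $l-8$,
\begin{equation}\label{comm}
\big|\big(\pa^\alpha Q(g,f)-Q(g,\pa^\alpha f),m^2\pa^\alpha f\big)\big|\ls\|\na_x^2g\|_{L^2_xL^2_5}\|f\|_{Y_l}^2 .
\end{equation}
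\end{lem}

\begin{proof}
We have $a(z)\xi\cdot\xi=|z|^{-3}|z\times\xi|^2$. Splitting the convolutions at $|z|=\lr v/2$ gives
\begin{equation}\label{AB}
|A\xi\cdot\eta|\ls\|g\|_{L^2_5}|\xi|_\sigma|\eta|_\sigma,\qquad|B|\ls\lr v^{-2}\|g\|_{L^2_5}+\lr v^{-3}\tilde B,
\end{equation}
where $\tilde B=|\cdot|^{-2}*(\lr\cdot^3|g|)$ satisfies $\|\tilde B\|_{L^6}\ls\|g\|_{L^2_3}$. With $\phi'=mf'$,
\[
(Q(g,f'),m^2f)=-\int\big(A(\na\phi'-\ell\phi')-B\phi'\big)\cdot(\na\phi+\ell\phi).
\]
H\"older's inequality and $H^1\subset L^3$ give \eqref{tri}. For $f'=f$, one more integration by parts gives \eqref{id}. The last integral in \eqref{id} is at most $C\|g\|_{L^2_5}\|\lr v^{-3/2}\phi\|_{L^2\cap L^4}^2$, which proves \eqref{diag}.

Under the hypotheses of \eqref{coer}, there are $R$ and $\delta$, depending only on $\Lambda$, such that $g$ has mass at least $\frac18$ in $B_R$ outside any cylinder of radius $\delta$. Take the cylinder with axis $v+\R\xi$. For $v_*\in B_R$ outside it, $|z\times\xi|\ge\max\{\delta|\xi|,|v\times\xi|-R|\xi|\}$ and $|z|\ls\lr v$. This proves the first bound in \eqref{coer}. The second follows from \eqref{id} by interpolating $L^4$ between $L^2$ and $H^1$.

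For \eqref{comm}, apply \eqref{tri} to each term of the Leibniz formula. Use H\"older's inequality in $x$ with exponents $(2,\infty,2)$ or $(6,3,2)$. In both cases, Sobolev embedding bounds the middle factor by the $H^{7/4}_x$ norm of $f$ with values in $\|\cdot\|_{\sigma,l-7}$. This is at most $C\|f\|_{Y_l}$, because $\lr n^{7/2}\lr v^2\le\lr n^4+\lr v^{16}$ for each Fourier mode $n$.
\end{proof}

For a polynomial $p$ of degree at most three, \eqref{AB} and the Cauchy--Schwarz inequality also give
\begin{equation}\label{poly}
|(Q(g,f),p)|\ls\|g\|_{L^2_5}\|f\|_{H^1_4},\qquad|(\cS_\om f,p)|\ls\lr\om^{-1}\|f\|_{H^1_5}.
\end{equation}

\begin{lem}\label{ion}
Let $m$ be a weight of order $l$ and $\phi=mf$. For all $\om\in\R^3$ and $\delta>0$,
\[
(\cS_\om f,m^2f)+\int a(v+\om)\na\phi\cdot\na\phi\le\delta\|\phi\|_\sigma^2+C_\delta\lr\om^{-3}\|\phi\|_{L^2}^2 .
\]
\end{lem}

\begin{proof}
The left side equals $\int a(v+\om)\ell\cdot\ell\,\phi^2\ls\int\lr v^{-2}|v+\om|^{-1}\phi^2$. For $|\om|\le2$ the claim follows from Hardy's inequality. Let $|\om|>2$. Where $|v+\om|\ge|\om|/2$, use $|\om|^{-1}\lr v^{-2}\le\delta\lr v^{-3}+C_\delta|\om|^{-3}$.

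On the remaining ball only angular derivatives are needed. Let $\chi$ be a radial cutoff to $r\simeq|\om|$, equal to one on that ball. The field $X=\chi^2\Pi(v)\frac{v+\om}{|v+\om|}$ satisfies $\dv X\ge\chi^2(|v+\om|^{-1}-2/r)$, because $\operatorname{tr}(\Pi(v)\Pi(v+\om))\ge1$. Integrating against $\phi^2$ gives
\[
\int\frac{\chi^2\phi^2}{|v+\om|}\ls|\om|^{-1}\|\phi\|_{L^2}^2+|\om|^{1/2}\|\phi\|_{L^2}\|\phi\|_\sigma .
\]
Multiply by $|\om|^{-2}$ and apply Young's inequality.
\end{proof}

We use the spectral gap of the linearized operator \cite{Guo}: $L$ is symmetric in $L^2(\mu^{-1})$, its kernel is the range of $P$, and
\begin{equation}\label{gap}
-(Lf,\mu^{-1}f)\simeq\|\mu^{-1/2}f^\perp\|_\sigma^2+\|\mu^{-1/2}f^\perp\|^2_{L^2_{-1/2}} .
\end{equation}

\begin{lem}\label{burnett}
Problem \eqref{Psi} has a unique solution with $\|\mu^{-1/2}\Psi_\xi\|_\sigma+\|\mu^{-1/2}\Psi_\xi\|_{L^2_{-1/2}}<\infty$. It is a quadratic form in $\xi$, is nonzero for $\xi\ne0$, and lies in $H^2_j$ for every $j$.
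\end{lem}

\begin{proof}
By isotropy, $P$ annihilates the right side of \eqref{Psi}. Existence and uniqueness follow from \eqref{gap} and the Lax--Milgram theorem. The norms of $\Psi_\xi$ in $H^1$, and by the equation those of $(a*\mu):\na^2\Psi_\xi$ in $L^2$, decay like a Gaussian on unit balls. The ellipticity of $a*\mu$ degenerates only polynomially, so interior $H^2$ estimates finish the proof.
\end{proof}

We next transfer \eqref{gap} to polynomial weights. Passing to an equivalent weight to gain dissipativity is an idea also used in \cite{CM2}. For $l\ge9$ and $R^2\ge4l$, define a weight of order $l$ by
\[
m_{l,R}=\mu^{-1/2}\quad(r\le R),\qquad m_{l,R}=(2\pi)^{3/4}e^{R^2/4}(r/R)^l\quad(r\ge R).
\]
Then $|\ell|\le r/2$ and $c\lr v^l\le m_{l,R}\le\mu^{-1/2}$. With $[f]=\|m_{l,R}f\|_\sigma$, it follows that
\begin{equation}\label{unif}
\|f\|_{H^1_6}\le C[f],\qquad[Pf]\le C|Pf|,\qquad\|f\|_{H^1_6(r>R/2)}\le o(1)[f].
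\end{equation}
Here and in the next lemma, $c$ and $C$ are independent of $R$, and $o(1)\to0$ as $R\to\infty$.

\begin{lem}\label{weight}
For $m=m_{l,R}$ and $R$ large, $(Lf,m^2f)\le-c[f^\perp]^2+o(1)|Pf|^2$.
\end{lem}

\begin{proof}
Assume first that $Pf=0$. For $A=a*\mu$ we have $b*\mu=-Av$. By \eqref{id},
\[
-(Q(\mu,f),m^2f)=\mathfrak q(\phi):=\int A\na\phi\cdot\na\phi+U\phi^2,\qquad U=\frac{Av\cdot v}{r^2}|\ell|(r-|\ell|)-4\pi\mu .
\]
By \eqref{coer}, $U\ge c\lr v^{-3}$ for $r\ge R/2$. Take radial cutoffs with $\chi_1^2+\chi_2^2=1$, $\chi_1=1$ on $B_{R/2}$, $\chi_1=0$ outside $B_R$, and $|\na\chi_i|\ls1/R$. Then
\[
\mathfrak q(\phi)\ge\mathfrak q(\chi_1\phi)+\mathfrak q(\chi_2\phi)-CR^{-2}[f]^2,\qquad\mathfrak q(\chi_2\phi)\ge c\|\chi_2\phi\|_\sigma^2 .
\]
Put $f_1=\chi_1f$. Since $m^2\mu\le1$, the form $(Q(f,\mu),m^2f')$ is bounded on $L^2_5\times L^2_5$ uniformly in $R$. By \eqref{unif}, replacing $f$ and $f'=f$ by $f_1$ in it costs $o(1)[f]^2$. As $m^2=\mu^{-1}$ on the support of $f_1$,
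\[
(Lf,m^2f)\le(Lf_1,\mu^{-1}f_1)-c\|\chi_2\phi\|_\sigma^2+o(1)[f]^2 .
\]
Moreover $|Pf_1|=|P(f_1-f)|\le o(1)[f]$. Hence \eqref{gap} gives $(Lf,m^2f)\le-c[f]^2$.

In general, write $Pf=p\mu$. The conservation laws give $(Lf^\perp,p)=0$, so
\[
(Lf,m^2f)=(Lf^\perp,m^2f^\perp)+(Lf^\perp,(m^2\mu-1)p).
\]
The last test function vanishes on $B_R$, and its gradient is at most $C|Pf|\lr v^3$. By \eqref{unif}, the last term is at most $o(1)[f^\perp]\,|Pf|$.
\end{proof}

The macroscopic part is recovered by a compensating functional in the manner of Kawashima \cite{Kaw}. Let $|Z|_*$ be the sum of the $L^2_x$ norms of the $v$-moments of $Z$ of degree at most three.

\begin{lem}\label{macro}
There is a quadratic form $\cG$, with $|\cG(f)|\ls\|f\|_{L^2_xL^2_6}^2$, such that if $\pa_sf+\kappa v\cdot\na_xf=Z$, $\kappa>0$ and $\int_{\T^3}Pf\,dx=0$, then
\[
\frac d{ds}\cG(f)\le-c\kappa\|Pf\|_{L^2_x}^2+C\kappa\|f^\perp\|_{L^2_xL^2_6}^2+C\|f\|_{L^2_xL^2_6}|Z|_* .
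\]
\end{lem}

\begin{proof}
Let $f_n$, $n\ne0$, be a Fourier coefficient in $x$, and let $e=n/|n|$. Write $Pf_n=(\mathsf a+\mathsf b\cdot v+\mathsf c(r^2-3))\mu$ and
\[
\pi_n=\mu^{-1}(v\cdot e\,Pf_n)^\perp=(v\cdot e)(v\cdot\mathsf b)-\tfrac13(\mathsf b\cdot e)r^2+\mathsf c\,(v\cdot e)(r^2-5).
\]
Then $\int|\pi_n|^2\mu\simeq|\mathsf b|^2+|\mathsf c|^2$. Define
\[
\cG(f)=\sum_{n\ne0}\frac1{2\pi|n|}\operatorname{Im}\Big(\Lambda\int f_n^\perp\overline{\pi_n}\,dv+(\mathsf b\cdot e)\overline{\mathsf a}\Big).
\]
The source contributes at most the last term of the claim. Insert the transport part $\pa_sf_n=-2\pi i\kappa|n|(v\cdot e)f_n$, and let $\|\cdot\|$ be the $L^2_6$ norm. The two terms of $\cG$ contribute $\kappa$ times
\[
-\Lambda\int|\pi_n|^2\mu+O(\Lambda\|f_n^\perp\|\|f_n\|)\quad\text{and}\quad-\operatorname{Re}\big((\mathsf a+2\mathsf c)\overline{\mathsf a}\big)+|\mathsf b\cdot e|^2+O(\|f_n^\perp\||\mathsf a|).
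\]
Fix $\Lambda$ large and apply Young's inequality. The mode $n=0$ has $Pf_0=0$.
\end{proof}

\section{Local existence and stability}\label{local}

To allow moving frames, we consider, for constants $u,\om,E\in\R^3$ and $\kappa\in\R$,
\begin{equation}\label{frame}
\pa_tF+(u+\kappa v)\cdot\na_xF+E\cdot\na F=Q(F,F)+\cS_\om F .
\end{equation}
Solutions of order $k$ are defined as before, with $a(v+\om)$ in place of $a(v)$.

\begin{lem}\label{stab}
For $k\ge17$ and $\Lambda\ge1$ there are $\vep_0,C>0$, independent of $u,\kappa,\om,E$, with the following property. Let $\tau(1+|E|)\le\Lambda$. Let $\bar F(t,v)$ be a probability density in the class of order $18$ on $[0,\tau]$, with
\[
\sup_t\|\bar F\|_{L^2_{18}}^2+\int_0^\tau\|\bar F\|_{\sigma,18}^2dt\le\Lambda,
\]
which solves \eqref{frame} up to an error $\dv\cR$. Suppose $0\le F_0\in X_k$ and
\[
\vep:=\|F_0-\bar F(0)\|_{X_{17}}+\|\cR\|_{L^2_tL^2_{19}}\le\vep_0 .
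\]
Then \eqref{frame} has a unique solution of order $k$ on $[0,\tau]$ with datum $F_0$, and $\sup_t\|F-\bar F\|_{X_{17}}\le C\vep$.
\end{lem}

\begin{proof}
Put $F^0=\bar F$. Let $F^{n+1}$ solve the linear equation obtained from \eqref{frame} by replacing $Q(F,F)$ with $Q(F^n,F^{n+1})$, with datum $F_0$. Write $f^n=F^n-\bar F$.

Suppose that $F^n\ge0$ and that $\|f^n\|_{X_{17}}$ is small. Then $F^n(t,x,\cdot)$ satisfies the hypotheses of \eqref{coer}. Estimates \eqref{coer}, \eqref{comm} and Lemma~\ref{ion} bound $F^{n+1}$ in the class of order $k$, uniformly in $n$. They also give its existence by the standard variational construction. Testing with the negative part gives $F^{n+1}\ge0$.

The equation for $f^{n+1}$ has the additional source $Q(f^n,\bar F)-\dv\cR$. Put $\Gamma=1+|E|+\|\bar F\|_{\sigma,18}^2$. By \eqref{tri},
\[
\frac d{dt}\|f^{n+1}\|_{X_{17}}^2+c\|f^{n+1}\|_{Y_{17}}^2\le C\Gamma\big(\|f^{n+1}\|_{X_{17}}^2+\|f^n\|_{X_{17}}^2\big)+C\|\cR\|_{L^2_{19}}^2 .
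\]
By induction, $\|f^n(t)\|_{X_{17}}^2\le C'\vep^2\exp(C'\int_0^t\Gamma)$ for a fixed large $C'$, and then $\|f^n\|_{L^2_tY_{17}}\ls\vep$. This preserves the smallness if $\vep_0$ is small.

The difference $U^{n+1}=F^{n+1}-F^n$ has the source $Q(U^n,F^n)$. By \eqref{tri} and $H^2_x\subset L^\infty_x$,
\begin{equation}\label{diff}
\frac d{dt}\|U^{n+1}\|_{L^2_xL^2_5}^2\le C(1+|E|)\|U^{n+1}\|_{L^2_xL^2_5}^2+C\|F^n\|_{Y_{17}}^2\|U^n\|_{L^2_xL^2_5}^2 .
\end{equation}
Here $\|F^n\|_{Y_{17}}^2\ls\Gamma+\|f^n\|_{Y_{17}}^2$, and the last term has a small time integral. So the iteration contracts in the norm $\sup_t\exp(-C''\int_0^t\Gamma)\|\cdot\|_{L^2_xL^2_5}$ for large $C''$. The uniform bounds pass to the limit, and the energy identity gives continuity in $X_k$.

The same estimate \eqref{diff} applies to the difference of two solutions, provided one of them has $\int F\,dv\ge\frac12$. This proves uniqueness.
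\end{proof}

\section{Global existence for homogeneous data}\label{global}

In this section and the next, $F=F(t,v)$ is a probability density and $p=\na\log F$. We write
\begin{gather*}
H=\int F\log F,\qquad I=\int F|p|^2,\qquad\Phi=|\cdot|^{-1}*F,\\
D=\frac12\iint FF_*\,a(z)(p-p_*)\cdot(p-p_*),\qquad D_i=\int F\,a(v)p\cdot p .
\end{gather*}
Since $\dv(v/r)=2/r$, we have $\|\Phi\|_{L^\infty}\le I^{1/2}$.

Let $\Omega_j=(e_j\times v)\cdot\na$. Then $\Delta_\Sp=\sum\Omega_j^2$, $|\na_\Sp u|^2=\sum|\Omega_ju|^2$ and $\cS=r^{-3}\Delta_\Sp$. Put
\[
\Gamma_2(u)=\sum_{i,j}|\Omega_i\Omega_ju|^2=|\na^2_\Sp u|^2+|\na_\Sp u|^2 .
\]
We use the inequality of Guillen and Silvestre \cite[Section 9]{GS}: for every smooth, positive, even function $f$ on $\Sp$,
\begin{equation}\label{GS}
\int_\Sp f\,\Gamma_2(\log f)\ge\frac{19}4\int_\Sp f|\na_\Sp\log f|^2 .
\end{equation}

\subsection{The regularized equation}
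For $0<\nu\le1$, put $r_\nu=(r^2+\nu^2)^{1/2}$ and replace $\cS$ by $\cS^\nu=r_\nu^{-3}\Delta_\Sp$. Let $n=k+100$. Approximate $\bar F_0$ in $L^2_k$ by probability densities, each the sum of a nonnegative test function and a positive multiple of $\lr v^{-n}$. Polynomial barriers of this kind appear in \cite{GGL}.

The operator $\cS^\nu$ is dissipative for radial weights. Hence \eqref{coer} gives, uniformly in $\nu$,
\begin{equation}\label{L2}
\frac d{dt}\|F\|_{L^2_l}^2+c\|F\|_{\sigma,l}^2\le C\|F\|_{L^2_l}^2,
\end{equation}
where $c$ and $C$ depend on $l$, $E$ and a bound for $\|F\|_{L^2_5}$. The derivatives of the matrix of $\cS^\nu$ are $O_\nu(\lr v^{-2})$. Differentiating the equation in $v$ and using \eqref{tri}, we get, for $l=n-2$ and $j\ge1$,
\[
\frac d{dt}\|F\|_{H^j_l}^2\le C_{\nu,j}\big(1+\|F\|_{\sigma,l}^2+\|F\|_{H^{j-1}_l}^2\big)\|F\|_{H^j_l}^2,
\]
with the same dependence on $\|F\|_{L^2_5}$. Since $\|F\|_{\sigma,l}\ls\|F\|_{H^1_l}$, the linear iteration of Section~\ref{local} gives a local solution in $\bigcap_jH^j_l$. By induction on $j$, it persists while $\|F\|_{L^2_5}$ is bounded.

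The maximum principle gives $F\ge c_\nu e^{-Ct}\lr v^{-n}$, so $|\pa_v^\beta\log F|\ls_{\nu,\beta}\lr v^{2|\beta|}$ locally in time. This justifies all integrations by parts below.

Let $D_\nu=\int r_\nu^{-3}F|\na_\Sp\log F|^2$. Then $H'=-D-D_\nu$. The energy identity gives $(\int r^2F)^{1/2}\le C+|E|t$, and $H\ge-\frac32\log(2\pi eT)$. Therefore
\begin{equation}\label{entnu}
H(t)\le H(0),\qquad\int_0^t(D+D_\nu)\le C+3\log(1+t).
\end{equation}

\subsection{A modified Fisher information}
Let $F^\circ$ be the average of $F$ over spheres centred at the origin, and put
\[
u=\log(F/F^\circ),\qquad\cK=\int r_\nu^{-2}Fu\ge0 .
\]

\begin{lem}\label{fisher}
Uniformly in $\nu$, we have $\cK\le CI$ and
\[
\frac d{dt}(I+6\cK)\le C(1+D_\nu)(1+I).
\]
\end{lem}

\begin{proof}
\textit{Step 1: Spherical diffusions.} The fields $\Omega_j$ generate isometries. So, for radial $\alpha>0$ and $U=\log f$, integration by parts gives
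\begin{equation}\label{sph}
\begin{aligned}
\langle I'(f),\alpha\Delta_\Sp f\rangle&=-2\sum_j\int f\big(\alpha|\na\Omega_jU|^2+\alpha'\,\Omega_jU\,\pa_r\Omega_jU\big)\\
&\le\int f\Big(\frac{\alpha'^2}{2\alpha}|\na_\Sp U|^2-\frac{2\alpha}{r^2}\Gamma_2(U)\Big).
\end{aligned}
\end{equation}
The same holds if $f$ depends on further variables that are included in the gradient defining $I$. Taking $\alpha=r_\nu^{-3}$, we obtain
\begin{equation}\label{IS}
\langle I'(F),\cS^\nu F\rangle\le\frac92Z,\qquad Z:=\int r_\nu^{-5}F|\na_\Sp\log F|^2 .
\end{equation}

\textit{Step 2: The Landau operator.} We lift as in \cite{GS}. Regard $\mathbf F=FF_*$ as a function of $z$ and $v+v_*$. It is even in $z$, and
\[
Q:=Q(F,F)=4\int|z|^{-3}\Delta_\Sp\mathbf F\,dv_*,
\]
where the spherical derivatives act on $z$. The first variation of the Fisher information at $\mathbf F$ is the sum of the first variations at its two factors. Hence $\langle I'(F),Q\rangle=\frac12\langle I'(\mathbf F),4|z|^{-3}\Delta_\Sp\mathbf F\rangle$. With $U=\log\mathbf F$, \eqref{sph} and \eqref{GS} give
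\[
\langle I'(F),Q\rangle\le4\iint|z|^{-5}\mathbf F\Big(\frac92|\na_\Sp U|^2-2\Gamma_2(U)\Big)\le-4\iint|z|^{-5}\mathbf F\,\Gamma_2(U).
\]
These integrals converge at $z=0$, since evenness gives $\na_\Sp U=O(|z|^2)$ and $\Gamma_2(U)=O(|z|^4)$.

On each sphere,
\[
\int\mathbf F|\na_\Sp U|^4=-\int\mathbf F\big(|\na_\Sp U|^2\Delta_\Sp U+2\na^2_\Sp U(\na_\Sp U,\na_\Sp U)\big).
\]
So $\int\mathbf F|\na_\Sp U|^4\ls\int\mathbf F\,\Gamma_2(U)$, and thus $\int|\Delta_\Sp\mathbf F|^2/\mathbf F\ls\int\mathbf F\,\Gamma_2(U)$. By the Cauchy--Schwarz inequality in $v_*$,
\[
Q^2\le16F\Phi\int|z|^{-5}\frac{|\Delta_\Sp\mathbf F|^2}{\mathbf F}\,dv_* .
\]
We conclude that
\begin{equation}\label{IQ}
\langle I'(F),Q\rangle\le-c\int\frac{Q^2}{F\Phi}.
\end{equation}

\textit{Step 3: The correction.} On a sphere with normalized measure, let $g=(F/F^\circ)^{1/2}$, so that $\int g^2=1$. Poincar\'e's inequality gives $\|g-1\|_{L^2}\ls\|\na_\Sp g\|_{L^2}$. Since $\|g-1\|_{L^2}\le2$, Sobolev's inequality gives $\|g-1\|_{L^3}^3\le2\|g-1\|_{L^4}^2\ls\|\na_\Sp g\|_{L^2}^2$. Both $g^2\log^2g$ and $g^2\log g^2-g^2+1$ are at most $C(|g-1|^2+|g-1|^3)$. Hence
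\[
\int_\Sp F(u+u^2)\ls\int_\Sp F|\na_\Sp\log F|^2 .
\]
It follows that $\cK\ls I$ and, by the Cauchy--Schwarz inequality, that $\int r_\nu^{-4}Fu^2\ls(ZD_\nu)^{1/2}$.

Now $\cK'=\int r_\nu^{-2}u\,\pa_tF$, and the contribution of $\cS^\nu$ to this integral is exactly $-Z$. The field does not change $I$. Using \eqref{IS}, \eqref{IQ} and $\Phi\le I^{1/2}$, we find
\begin{align*}
\frac d{dt}(I+6\cK)&\le-\frac32Z-c\int\frac{Q^2}{F\Phi}+6\int r_\nu^{-2}u\,(Q-E\cdot\na F)\\
&\le-\frac32Z+CI^{1/2}(ZD_\nu)^{1/2}+C|E|I^{1/2}(ZD_\nu)^{1/4}.
\end{align*}
Young's inequality completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thmB}}
By \eqref{L2} with $l=5$ and then $l=k$, the regularized solutions are bounded in $L^2_k$ on an interval $[0,t_0]$ independent of $\nu$.

On this interval we produce Fisher information from a weighted entropy, as in \cite{DGGL}. Let $\phi=\lr v^3$, $A=a*F$ and $B=b*F$. The contribution of $\cS^\nu$ is nonpositive, so
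\begin{align*}
\frac d{dt}\int\phi(F\log F-F)+\int\phi F\,Ap\cdot p
\le{}&\int(F\log F-F)\big(\dv(A\na\phi)+(E+B)\cdot\na\phi\big)\\
&+8\pi\int\phi F^2 .
\end{align*}
By \eqref{AB} and $|F\log F|\ls F^{3/4}+F^{3/2}$, the right side and the differentiated quantity are bounded in terms of $\|F\|_{L^2_k}$. By \eqref{coer}, $\int_0^{t_0}I\,dt\le C$.

Lemma~\ref{fisher}, \eqref{entnu} and Gronwall's inequality now bound $I$ on compact subsets of $(0,\infty)$ within the lifespan, uniformly in $\nu$. The operator $\cS^\nu$ preserves radial moments, and the weak form of $Q$ gives
\[
\frac d{dt}\|F\|_{L^1_{20}}\ls(1+\|\Phi\|_{L^\infty})\|F\|_{L^1_{20}} .
\]
Finally,
\[
\|F\|_{L^2_5}\le\|F\|_{L^3}^{3/4}\|F\|_{L^1_{20}}^{1/4}\ls I^{3/4}\|F\|_{L^1_{20}}^{1/4}.
\]
So the regularized solutions are global. By \eqref{L2}, with the dissipation of $\cS^\nu$ retained, they obey the bounds of the class of order $k$ on every finite interval, uniformly in $\nu$.

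Their time derivatives are bounded in $L^2_tH^{-3}_{\rm loc}$. By the Aubin--Lions lemma, a subsequence converges strongly in $L^2_tL^2_5$ on finite intervals, and weakly at each time, to a solution of order $k$. Uniqueness follows from \eqref{diff}. The bound on $I$ passes to the limit by lower semicontinuity. \qed

\smallskip
The dissipations are nonnegative quadratic forms in the derivatives of $\sqrt{FF_*}$ and $\sqrt F$. Lower semicontinuity in \eqref{entnu} therefore also gives
\begin{equation}\label{ent}
H(t)\le H(0),\qquad\int_0^t(D+D_i)\le C+3\log(1+t).
\end{equation}

\section{Growth estimates for homogeneous solutions}\label{growth}

The scaling $F\mapsto\lambda^3F(\lambda^3t,\lambda v)$ replaces $E$ by $\lambda^2E$ and only reparametrizes $G$ in time. After a rotation we may thus assume $E=e_1$. Put $w=v-te_1$. Constants may depend on $\bar F_0$. Each lemma holds for $\bar F_0\in L^2_K$, with $K$ depending only on the parameters in its statement.

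We treat close pairs by the entropy dissipation, as in Villani's H-solutions \cite{Vil}. For $\phi\in C^{1,1}_{\rm loc}$ of polynomial growth,
\[
(Q(F,F),\phi)=-\frac12\iint FF_*\,a(z)(p-p_*)\cdot(\na\phi-\na\phi_*).
\]
Since $a(z)z=0$, integration by parts on $\{|z|>\delta\}$ produces no boundary term. Hence
\begin{equation}\label{split}
\begin{gathered}
(Q(F,F),\phi)=\frac12\iint_{|z|>\delta}FF_*\,\cA\phi+\cN_\delta,\qquad
\cN_\delta^2\le D\iint_{|z|\le\delta}FF_*\frac{|\Pi(z)(\na\phi-\na\phi_*)|^2}{|z|},\\
\cA\phi:=a(z):(\na^2\phi+\na^2\phi_*)+2b(z)\cdot(\na\phi-\na\phi_*).
\end{gathered}
\end{equation}
Note that $|\cA\phi|\ls|z|^{-1}\sup_{[v,v_*]}|\na^2\phi|$. Both $\cA\phi$ and $\Pi(z)(\na\phi-\na\phi_*)$ vanish for $\phi=r^2$.

\subsection{Most of the mass runs away}

\begin{lem}\label{bulk}
For $t\ge1$, $\fm(t):=\int_{|w|>t/4}F\ls t^{-2/5}$.
\end{lem}

\begin{proof}
Let $\mathcal B$ be any ball of radius $\delta$, and let $\eta$ be the mass of $F$ outside it. Apply Gibbs' inequality $H\ge\int F\log\Xi-\log\int\Xi$ with $\Xi=\mathbf 1_{\mathcal B}/|\mathcal B|+(1+t)^{-3}e^{-r^2/(1+t)^2}$. This gives
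\[
H(0)\ge(1-\eta)\log(1/|\mathcal B|)-3\eta\log(1+t)-C .
\]
For a small fixed $\delta$, it follows that $\eta\ge c/\log(2+t)$.

The field $X=\mathbf 1_{|z|>\delta}\Pi(z)v/r$ satisfies $(\na-\na_*)\cdot X\ge\mathbf 1_{|z|>\delta}(1/r-4/\delta)$. On the other hand,
\[
\iint FF_*(\na-\na_*)\cdot X=-\iint FF_*(p-p_*)\cdot X\le\Big(2D\iint FF_*|z|\Big)^{1/2}.
\]
Therefore $\int F/r\ls\log(2+t)\big(1+\sqrt{(1+t)D}\big)$.

Now take $\phi=\lr w$, which satisfies $(\pa_t+\pa_{v_1})\phi=0$, $|\na\phi|\le1$ and $|\na\phi-\na\phi_*|^2\le2|z|$. By \eqref{split} with $\delta=\infty$,
\[
\frac d{dt}\int F\lr w\ls D^{1/2}+D_i^{1/2}\Big(\int\frac Fr\Big)^{1/2}.
\]
H\"older's inequality and \eqref{ent} give $\int F\lr w\ls t^{1/2}\log^{5/4}(2+t)\ls t^{3/5}$. Markov's inequality concludes.
\end{proof}

\begin{rmk}\label{cond}
A similar argument applies to inhomogeneous solutions of any size, conditionally. Let $F$ be a global solution of \eqref{main} of mass one, with $E\ne0$, that satisfies the entropy inequality. Then \eqref{ent} holds for the $x$-integrated quantities, and
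\[
|V'-E|\le D_i^{1/2}\Big(\iint\frac Fr\Big)^{1/2}\ls D_i^{1/2}\|F\|_{L^2_{x,v}}^{1/3}.
\]
If $\|F(t)\|_{L^2_{x,v}}=O(t^\beta)$ for some $\beta<3/2$, then $V=Et+o(t)$. The identity $\frac d{dt}\iint r^2F=2E\cdot V$ then gives $T=o(t^2)$, so $|V|/\sqrt T\to\infty$.
\end{rmk}

\subsection{The trapped mass}

\begin{lem}\label{trap}
For all $N,\Lambda\ge1$ and $t\geq1$, $\int_{B_\Lambda}F\ls t^{-N}$.
\end{lem}

\begin{proof}
\textit{Step 1: The escape function.} For $0<\rho<1$, let $r_\rho=(r^2+\rho^2)^{1/2}$ and
\[
q=\frac{r^3}{r_\rho^3},\qquad\zeta=qv_1-\frac2{r_\rho}.
\]
Since $\Delta_\Sp v_1=-2v_1$, we have
\[
(\pa_{v_1}+\cS)\zeta=q+q'\frac{v_1^2}r\ge q,\qquad a(v)\na\zeta\cdot\na\zeta\le\frac{q^2}r\le\frac q\rho .
\]
Let $\lambda=\rho/4$ and $n\ge2$. Put $\Theta(y)=e^{\lambda y}$ for $\lambda y\le1$, and $\Theta(y)=e(1+(\lambda y-1)/n)^n$ for $\lambda y\ge1$. Then $0\le\Theta''\le\lambda\Theta'\le\lambda^2\Theta$. The functions $\phi=\Theta(-\zeta)$ and $\psi=\Theta'(-\zeta)$ satisfy
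\begin{equation}\label{lor}
(\pa_{v_1}+\cS)\phi\le-\tfrac34q\psi .
\end{equation}

From now on, constants may depend on $\rho$ and $n$. The functions $\zeta-v_1$, $\na\zeta$ and $\na^2\zeta$ are bounded. So $\psi\simeq\Theta'(-v_1)$, which is monotone in $v_1$, and
\[
|\na\phi|+|\na^2\phi|\ls\psi,\qquad\sup_{[v,v_*]}\psi\ls\psi+\psi_* .
\]
Moreover $\na\phi(0)=0$, and on $B_2$,
\begin{equation}\label{quad}
\na^2\phi=-2\beta\,\mathrm{Id}+O(r^2),\qquad\beta=\frac{\psi(0)}{\rho^3}=\frac{\phi(0)}{4\rho^2}.
\end{equation}
Choose $\rho_1<\frac12$ so that $\na^2\phi\le-\beta\,\mathrm{Id}$ and $|\na\phi|\le\beta/8$ on $B_{\rho_1}$. In particular $\phi\le\phi(0)$ there.

\textit{Step 2: Collisions.} Put $Y=\int F\phi$ and $M=\int Fq\psi$. We apply \eqref{split} with $\delta<\frac12$. By \eqref{quad}, for $|z|\le\delta$,
\[
|\Pi(z)(\na\phi-\na\phi_*)|^2\ls|z|^2(q+q_*)\psi\psi_* .
\]
Hence $|\cN_\delta|\le C(\delta DMY)^{1/2}\le\frac18M+DY$, once $\delta$ is fixed small enough. Let $t$ be large. The pairs with $|z|>\delta$ fall into three classes.

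(i) \emph{Both velocities lie in $B_1$.} By \eqref{quad}, $|\cA\phi|\ls r^2+r_*^2$. Since $q\psi\simeq r^3$ and $\phi\simeq1$ on $B_1$, Young's inequality bounds the contribution by
\[
C\fm\int_{B_1}Fr^2\le\tfrac18M+C\fm^3Y .
\]

(ii) \emph{One velocity, say $v$, lies in $B_{\rho_1}$, and $v_*\notin B_1$.} Then $|z|\ge\frac12$, and the choice of $\rho_1$ gives
\[
\cA\phi\le-\frac{2\beta}{|z|}+\frac{\beta}{2|z|^2}+C\psi_*\le-\frac\beta{|z|}+C\psi_* .
\]
At least half of the mass has $|w_*|\le t/4$, and there $|z|\le2t$. So the contribution is at most $-\frac\beta{4t}\int_{B_{\rho_1}}F+C\fm M$.

(iii) \emph{Neither velocity lies in $B_{\rho_1}$.} Then $|\cA\phi|\ls(q\psi+q_*\psi_*)/|z|$. If $v_1\le t/2$, then $\int_{|z|>\delta}F_*/|z|\le\fm/\delta+4/t$. If $v_1>t/2$, then $\psi\ls e^{-\lambda t/2}$. So the contribution is at most $C(\fm+1/t)M+Ce^{-\lambda t/2}$.

Together with \eqref{lor} and Lemma~\ref{bulk}, this gives, for large $t$,
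\begin{equation}\label{lyap}
Y'\le-\int F\Big(\frac14q\psi+\frac{\phi\,\mathbf 1_{B_{\rho_1}}}{16\rho^2t}\Big)+(D+Ct^{-6/5})Y+Ce^{-\lambda t/2}.
\end{equation}

\textit{Step 3: Conclusion.} By \eqref{lyap} and \eqref{ent}, $Y\ls t^3$ for every choice of $\rho$ and $n$. The exponent $3$ does not depend on these parameters.

Fix $\rho$ and $n$ with $16\rho^2N\le1$ and $n\ge16N$. The bound just proved, with $n+N+4$ in place of $n$, gives $\int_{v_1<-t}F\phi\ls t^{-N-1}$. On $\{v_1\ge-t\}$, the bracket in \eqref{lyap} is at least $N\phi/t$ for large $t$. On $B_{\rho_1}$ this is the choice of $\rho$. For $\rho_1\le r\le2$, the ratio $q\psi/\phi$ is bounded below. For $r\ge2$, we have $q\ge\frac12$ and $\psi/\phi\ge n/(2t)$. Hence
\[
(t^NY)'\le(D+Ct^{-6/5})\,t^NY+Ct^{-2},
\]
and $Y\ls t^{3-N}$. Since $N$ is arbitrary and $\phi$ is bounded below on $B_\Lambda$, the lemma follows.
\end{proof}

\subsection{Moments in the accelerated frame}

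\begin{lem}\label{moments}
For all $j\ge2$, $\vep>0$ and $t\ge1$, $M_j:=\int F\lr w^j\ls t^\vep$.
\end{lem}

\begin{proof}
Let $\phi_0=\lr w^j$, and let $\chi$ be a cutoff equal to one on $B_1$ and supported in $B_2$. We use the test function $\phi=\phi_0+\chi\,(\phi_0(t,0)-\phi_0)$, which is constant in $v$ on $B_1$. Then $Y=\int F\phi\simeq M_j$.

The correction $\phi-\phi_0$ and its derivatives are $O(t^j)$ and supported in $B_2$. By \eqref{split} with $\delta=1$, its contribution to the transport and Landau terms is $O(t^j(1+D)\int_{B_3}F)$. For $\Lambda\ge2$ we have $|\cS\phi|\ls t^j$ on $B_\Lambda$. Outside $B_\Lambda$,
\[
|\cS\phi|\ls\frac{\lr w^{j-2}}r+\frac{\lr w^{j-1}}{r^2}\ls
\begin{cases}\lr w^j/(\Lambda t),&\Lambda\le r\le t/2,\\ \lr w^{j-1}/t,&r\ge t/2.\end{cases}
\]
Take $\Lambda$ large, and apply Lemma~\ref{trap} with $N=j+2$. For every $\eta>0$ we get
\begin{equation}\label{mom}
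Y'\le\frac\eta tY+\frac{C}t+\frac{CD}{t^2}+(Q(F,F),\phi_0).
\end{equation}
For $j=2$ the last term vanishes. Hence $M_2\ls t^\eta$ for every $\eta>0$.

Let $j\ge5$. A direct computation gives the Povzner-type identity (compare \cite{DV})
\[
\cA\phi_0=\frac j{|z|^3}\lr w^{j-2}\Big(2|w_*|^2-2|w|^2+(j-2)\frac{|w\times w_*|^2}{\lr w^2}\Big)+(w\leftrightarrow w_*).
\]
Suppose $\lr w\ge\lr{w_*}$ and $|z|>1$. If $\lr w\ge C_j\lr{w_*}$, this identity gives $\cA\phi_0\le-c\lr w^{j-3}$. In all cases $|\cA\phi_0|\ls\lr w^{j-2}$. Therefore
\[
\mathbf 1_{|z|>1}\cA\phi_0\le-c\lr w^{j-3}+C\lr w^{j-4}\lr{w_*}^2\qquad\text{whenever }\lr w\ge\lr{w_*}.
\]
Also $\cN_1^2\ls DM_jM_{j-4}$. Since $M_{j-4}\le M_{j-3}^{(j-4)/(j-3)}$,
\[
(Q(F,F),\phi_0)\le-cM_{j-3}+CM_2M_{j-4}+DY\le CM_2^{j-3}+DY .
\]
Now \eqref{mom} and \eqref{ent} give $M_j\ls t^6$ for every $j\ge5$. Finally $M_j\le M_{j'}^{j/j'}\ls t^{6j/j'}$, and $j'$ can be taken as large as we wish.
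\end{proof}

\subsection{Thermalization}
The next lemma is a variant of the entropy dissipation estimates of \cite{DV,Des,CDH}, and we use their method. We include the proof because we need constants that do not depend on the entropy.

\begin{lem}\label{therm}
Let $G(v)\ge0$ have finite Fisher information and $\int(1,v,r^2)G=(1,0,3)$. Let $M=\|G\|_{L^1_{154}}$. There are absolute constants $c,C>0$ such that, if $\eta:=M^2D(G)\le c$, then
\[
\|G-\mu\|_{L^2_{17}}\le CM\eta^{1/32}.
\]
\end{lem}

\begin{proof}
Rotate so that the covariance matrix of $G$ is $\operatorname{diag}(\sigma_1,\sigma_2,\sigma_3)$, and let $p=\na\log G$. Integration by parts gives
\[
\int z\times(p-p_*)\,v_{*j}\,G_*\,dv_*=-e_j\times(v+\sigma_jp).
\]
We have $2D(G)=\iint GG_*|z|^{-3}|z\times(p-p_*)|^2$ and $\int G_*|z|^3|v_*|^2\ls M\lr v^3$. By the Cauchy--Schwarz inequality,
\[
\int G\lr v^{-3}|v_i+\sigma_jp_i|^2\ls MD(G)\qquad(i\ne j).
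\]
Since $\int Gv_i(v_i+\sigma_jp_i)=\sigma_i-\sigma_j$, it follows that $|\sigma_i-\sigma_j|^2\ls\eta$. As $\sum\sigma_j=3$, we get $|\sigma_j-1|^2\ls\eta$. For small $\eta$, therefore,
\begin{equation}\label{relF}
4\int\mu\lr v^{-3}\big|\na\sqrt{G/\mu}\big|^2=\int G\lr v^{-3}|p+v|^2\ls\eta .
\end{equation}

The measure $\mu\lr v^{-3}dv$ is uniformly log-concave, so it satisfies a Poincar\'e inequality. Hence $\int\lr v^{-3}|\sqrt G-\kappa\sqrt\mu|^2\ls\eta$ for some $0\le\kappa\ls1$. Interpolating with the third moment gives $\|\sqrt G-\kappa\sqrt\mu\|_{L^2}\ls(M\eta)^{1/4}$. Comparing masses, the same bound holds for $|\kappa-1|$, and then for $\|G-\mu\|_{L^1}$.

By \eqref{relF} and Sobolev's inequality, $\|G\|_{L^3_{-3}}\ls1$. We conclude from
\[
\|g\|_{L^2_{17}}\le\|g\|_{L^3_{-3}}^{3/4}\|g\|_{L^1}^{1/8}\|g\|_{L^1_{154}}^{1/8},\qquad g=G-\mu .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmentry}]
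The bounds $-\frac32\log(2\pi eT)\le H\le H(0)$ give $\inf T>0$. Apply Lemma~\ref{moments} with $j=154$ and $\vep=1/100$; this fixes $K$. We obtain $|V-te_1|+T+\|G\|_{L^1_{154}}\ls t^{\vep}$.

By \eqref{ent}, there are times $t_n\to\infty$ with $D(F(t_n))\ls t_n^{-1}\log t_n$. By scaling, $D(G)=T^{3/2}D(F)$. So at these times $\eta\ls t_n^{-9/10}$ in Lemma~\ref{therm}, and
\[
\|G(t_n)-\mu\|_{L^2_{17}}\ls t_n^{1/100-9/320}\longrightarrow0 .\qedhere
\]
\end{proof}

\section{Sharp asymptotics in the runaway regime}\label{late}

We return to \eqref{eqG} and write
\[
G=\mu+g_1+h,\qquad g_1=|\om|^{-3}\Psi_\om,\qquad\mathsf y=1+\|h\|_{Y_{17}} .
\]
Then $\int_{\T^3}Ph\,dx=0$, and $g_1=O(|\om|^{-1})$ in every $H^2_j$. Constants in this section may depend on $k$, $E$ and $\theta$.

Let $|\om|\ge1$. The first-order Taylor polynomial in $v$ of $\frac{v+\om}{|v+\om|^3}$ has remainder $O(|\om|^{-4}\lr v^4(1+|v+\om|^{-2}))$. The density $G$ has mass one and mean zero. Since $H^1\subset L^6$, we obtain
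\begin{equation}\label{J}
\Big|J-\frac\om{|\om|^3}\Big|\ls|\om|^{-4}\mathsf y,\qquad\Big|\gamma-\frac2{3|\om|}\Big|\ls|\om|^{-3}\mathsf y .
\end{equation}

\begin{lem}\label{energy}
There are $\vep_1>0$ and functionals $\cE_l\simeq\|h\|_{X_l}^2$, $17\le l\le k$, with the following property. For a solution of order $k$, as long as $T\ge\theta/2$, $|\om|\ge1/\vep_1$ and $\|h\|_{X_{17}}\le\vep_1$,
\begin{equation}\label{en}
\frac d{ds}\cE_l+c\|h\|_{Y_l}^2\le C|\om|^{-2}\mathsf y\,\cE_l+CT^2|\om|^{-4}.
\end{equation}
\end{lem}

\begin{proof}
Put $\mathcal Df=\gamma\dv(vf)-2J\cdot\na f$. Then $\pa_sh+T^2v\cdot\na_xh=Lh+N$, where
\begin{align*}
N&=Q(g_1+h,h)+Q(h,g_1)+\cS_\om h+\mathcal Dh+\cR,\\
\cR&=Lg_1+Q(g_1,g_1)+(\cS_\om+\mathcal D)(\mu+g_1)-\pa_sg_1 .
\end{align*}

\textit{Step 1: The residual.} With $e=\om/|\om|$, the choice of $g_1$ gives the cancellation
\[
\dv(a(\om)\na\mu)+\frac2{3|\om|}\dv(v\mu)=\frac1{|\om|}\Big(\frac{r^2}3-(e\cdot v)^2\Big)\mu=-Lg_1 .
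\]
For the remaining ion terms we use Hardy's inequality, $g_1\in H^2_j$, and
\[
|\om|\,|a(v+\om)|+|\om|^2|a(v+\om)-a(\om)|\ls\lr v^2(1+|v+\om|^{-1}).
\]
For the other terms we use \eqref{J}, and $|\pa_s\om|\ls T+|\om|^{-3}\mathsf y$ from \eqref{ode}. We find $\cR=\cR_0+\dv\cR_1$, independent of $x$, with
\begin{equation}\label{res}
\|\cR_0\|_{L^2_j}+\|\cR_1\|_{L^2_j}\ls_jT|\om|^{-2}+|\om|^{-3}\|h\|_{Y_{17}}\qquad\text{for every }j.
\end{equation}

\textit{Step 2: The linear part.} Let $m_\alpha=m_{l-4|\alpha|,R}$ and
\[
\cE_l=\sum_{|\alpha|=0,2}\Big(\|m_\alpha\pa^\alpha h\|_{L^2_{x,v}}^2+\eta T^{-2}\cG(\pa^\alpha h)\Big).
\]
Apply Lemma~\ref{weight}, and Lemma~\ref{macro} with $\kappa=T^2\ge\theta^2/4$. By \eqref{poly} and \eqref{unif}, the moments of $Lf=Lf^\perp$ are bounded by $C[f^\perp]$. The constants in these estimates do not depend on $R$.

We may therefore first fix $\eta$ so small that $\cE_l\simeq\|h\|_{X_l}^2$ and the microscopic terms from Lemma~\ref{macro} are absorbed. We then fix $R$ so large that the error $o(1)|Pf|^2$ of Lemma~\ref{weight} is absorbed by the term $-c\eta|Pf|^2$. Since $\pa_sT^{-2}=-4\gamma T^{-2}$, we obtain
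\begin{equation}\label{lin}
\frac d{ds}\cE_l+c\|h\|_{Y_l}^2\le\sum_{|\alpha|=0,2}\Big(2(\pa^\alpha N,m_\alpha^2\pa^\alpha h)+C\|h\|_{H^2_xL^2_6}|\pa^\alpha N|_*\Big)+C|\gamma|\|h\|_{H^2_xL^2_6}^2 .
\end{equation}
Note that $\|h\|_{H^2_xL^2_6}\ls\min\{\|h\|_{X_{17}},\|h\|_{Y_{17}}\}$. From now on, constants may depend on $R$.

\textit{Step 3: The remaining terms.} By \eqref{diag}, \eqref{tri}, \eqref{comm} and \eqref{poly}, the two collision terms in $N$ contribute at most $C\vep_1\|h\|_{Y_l}^2$ to \eqref{lin}. By Lemma~\ref{ion} and \eqref{poly}, the term $\cS_\om h$ contributes at most
\[
(\delta+C\vep_1)\|h\|_{Y_l}^2+C_\delta|\om|^{-3}\cE_l .
\]
For the drift, with $f=\pa^\alpha h$ and $m=m_\alpha$,
\[
(\mathcal Df,m^2f)=\iint\Big(\gamma\big(\tfrac32-v\cdot\ell\big)+2J\cdot\ell\Big)m^2f^2 .
\]
The function $\frac32-v\cdot\ell$ is bounded, and it is negative outside $B_R$. The main part $2/(3|\om|)$ of $\gamma$ is positive, so it needs to be estimated only on $B_R$. By \eqref{J}, the drift terms and the last term of \eqref{lin} therefore contribute at most
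\[
C\vep_1\|h\|_{Y_l}^2+C|\om|^{-2}\mathsf y\,\cE_l .
\]
Finally, by \eqref{res}, the residual contributes at most $(\delta+C\vep_1)\|h\|_{Y_l}^2+C_\delta T^2|\om|^{-4}$. Choosing $\delta$ and then $\vep_1$ small proves \eqref{en}. All choices can be made uniformly for $17\le l\le k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmlate}]
\textit{Step 1: Global existence.} Let $W(t)=|V(t_1)|+|E|(t-t_1)$. Fix $\vep_2\le\vep_1$ small. Consider an interval $[t_1,t_2)$ of existence on which
\begin{equation}\label{boot}
|V|\ge\frac W2,\qquad\frac\theta2\le T\le2W^{1/2},\qquad\|h\|_{X_{17}}\le\vep_2,\qquad\int_{t_1}^{t_2}T^{-3/2}\|h\|_{Y_{17}}^2dt\le1 .
\end{equation}
In this step, $o(1)$ denotes quantities that tend to zero with $\vep_*$, uniformly in $t_2$. We have $|\om|\gtrsim W^{3/4}$, so Lemma~\ref{energy} applies. In the original time it reads
\begin{equation}\label{ent2}
\cE_l'+cT^{-3/2}\|h\|_{Y_l}^2\le\Gamma\cE_l+CT^{5/2}|V|^{-4},\qquad\Gamma=CT^{-1/2}|V|^{-2}\mathsf y .
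\end{equation}
By \eqref{ode} and \eqref{J},
\begin{equation}\label{VT2}
V'=E-\frac{2V}{|V|^3}+O(T|V|^{-4}\mathsf y),\qquad T'=\frac4{3|V|}+O(T|V|^{-3}\mathsf y).
\end{equation}
By \eqref{boot} and the Cauchy--Schwarz inequality, the time integrals of $\Gamma$, $T^{5/2}|V|^{-4}$, $|V|^{-2}$ and $T|V|^{-3}\mathsf y$ are all $o(1)$.

Since $\|h(t_1)\|_{X_{17}}=o(1)$, inequality \eqref{ent2} with $l=17$ improves the last two bounds of \eqref{boot} to $o(1)$. Next, \eqref{VT2} gives $V=V(t_1)+E(t-t_1)+o(1)$. As $E\cdot V(t_1)>0$, this implies $|V|\ge W/\sqrt2-o(1)$. It also gives
\begin{equation}\label{Tlog}
\theta-o(1)\le T\le T(t_1)+C\log W+o(1)\le\tfrac32W^{1/2}.
\end{equation}
So all bounds in \eqref{boot} are strictly improved when $\vep_*$ is small.

To start or continue the solution at a time $t'$, translate and dilate the velocity by the fixed values $V(t')$ and $\sqrt{T(t')}$, and rescale time by $T(t')^{3/2}$. This gives \eqref{frame} with field $E'=T(t')E$. We apply Lemma~\ref{stab} with $\bar F=\mu$, an absolute $\Lambda$, and $\cR=E'\mu-a(v+\om)\na\mu$. On an interval of length $\tau$, this error has norm $O((1+|E'|)\tau^{1/2})$, uniformly in $\om$. If $\vep_2$ and $\vep_*$ are small, we obtain a lifespan that is bounded below on bounded time intervals. Hence the solution is global, and \eqref{boot} holds on $[t_1,\infty)$. Uniqueness follows from \eqref{diff}.

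\textit{Step 2: Velocity and temperature.} From now on, constants may depend on the solution, and $t\to\infty$. By \eqref{Tlog}, $T\ls\log t$. With \eqref{boot}, the integrals over $[t,\infty)$ of the two error terms in \eqref{VT2} are $O(t^{-3}\log t)$ and $O(t^{-2}\log t)$.

We first get $V=Et+V_\infty+O(1/t)$. Hence
\[
\frac V{|V|^3}=\frac E{|E|^3t^2}+O(t^{-3}),\qquad\frac1{|V|}=\frac1{|E|t}+O(t^{-2}).
\]
Inserting these expansions in \eqref{VT2} and integrating proves \eqref{VT}.

\textit{Step 3: The profile.} By \eqref{ent2} with $l=k$, the norm $\|h\|_{X_k}$ is bounded. For $17\le l<k$ and $\Lambda\ge1$, splitting at $\lr v=\Lambda$ gives
\[
\|h\|_{Y_l}^2\ge c\Lambda^{-3}\cE_l-C\Lambda^{-3-2(k-l)} .
\]
Take $\Lambda^3=t^{1-\delta}$. Then $cT^{-3/2}\Lambda^{-3}\ge2\vartheta/t$ for large $t$, and \eqref{ent2} gives
\[
(t^{2\vartheta}\cE_l)'\le\Gamma\,t^{2\vartheta}\cE_l+Ct^{2\vartheta}\Big(t^{-(1-\delta)(1+\frac23(k-l))}+t^{-4}\log^{5/2}t\Big).
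\]
If $\vartheta<\min\{\frac32,\frac{k-l}3\}$ and $\delta$ is small, the last term is integrable, as is $\Gamma$. Therefore $\|h\|_{X_l}=O(t^{-\vartheta})$. By \eqref{VT},
\[
g_1=\frac{\sqrt T}{|E|t}\Psi_{E/|E|}+O\big(t^{-2}\sqrt T\big)\quad\text{in }X_l,
\]
which proves \eqref{profile}. If $k>l+3$, we can take $\vartheta>1$, and \eqref{sharp} follows from \eqref{profile} and \eqref{VT}.
\end{proof}

\section{Proof of the main results}\label{final}

Theorem~\ref{thmB} was proved in Section~\ref{global}, so only Theorem~\ref{thmA} remains.

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $K$ be as in Theorem~\ref{thmentry}, and let $\bar F$ be the global homogeneous solution with datum $\bar F_0$. Choose $\theta>0$ smaller than the infimum of its temperature. Let $\vep_*$ be given by Theorem~\ref{thmlate} for this $\theta$. By Theorem~\ref{thmentry}, there is a time $t_1$ at which $\bar F$ satisfies \eqref{entry}.

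Translations and dilations act strongly continuously on $X_{17}$. So the map $F\mapsto(V,T,G)$ is continuous on probability densities in $X_{17}$, and the conditions \eqref{entry} are open. They do not depend on the spatial shift in the definition of $G$.

Apply Lemma~\ref{stab} on $[0,t_1]$ with $u=\om=0$, $\kappa=1$ and $\cR=0$. If $\vep$ is small, the solution with datum $F_0$ exists up to time $t_1$, is of order $k$, and satisfies \eqref{entry} at $t_1$. Theorem~\ref{thmlate} extends it uniquely to all later times and gives \eqref{VT}--\eqref{sharp}.
\end{proof}

\end{document}
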